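\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Range Reporting for Time Series via Monotone Maps}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{Fr\'echet distance, time series, rectangle stabbing}

\newtheorem{problem}[theorem]{Problem}
\newcommand{\dF}{d_{\mathrm{F}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Fam}{\mathcal{R}}

\begin{document}
\maketitle

\begin{abstract}
We revisit the Fr\'echet queries problem for time series: store $n$ one-dimensional polygonal curves so that those within continuous Fr\'echet distance $\rho$ of a query curve can be listed quickly. Blank and Driemel showed in 2024 that, for curves of constant complexity, this problem reduces to rectangle stabbing in dimension $t_q$, the number of vertices of the query. This gives size $\Oh(n\log^{t_q-2}n)$ and query time $\Oh(\log^{t_q-1}n+k)$ for $k$ reported curves. We give a short proof of their theorem, and of its dual for orthogonal range searching, directly from the definition of the Fr\'echet distance. The proof never tests whether two curves can be matched. It takes a matching for one query and applies a non-decreasing map of the real line to each of its two sides, which yields a matching for another query. No free space diagram, predicates or case distinctions on edge directions are needed.
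\end{abstract}

\section{Introduction}
The \emph{Fr\'echet distance} compares two curves while respecting the order in which they visit their points. In the \emph{Fr\'echet queries problem}, a set $S$ of $n$ polygonal curves and a threshold $\rho$ are fixed in advance, and a query curve $q$ asks for all members of $S$ within distance $\rho$. We consider exact queries among curves on the real line, also called time series. Stored curves have at most $t_s$ vertices, queries have $t_q$ vertices, and both numbers are constants. The number of curves in the answer is denoted by $k$.

\subparagraph*{Previous work: Range reporting}
Afshani and Driemel~\cite{AD18} described the condition $\dF(q,s)\le\rho$ by six kinds of predicates and evaluated them in a multilevel data structure. For time series, their method gives size and query bounds with $\Oh(t_s^2)$ logarithmic factors. Blank and Driemel~\cite{BD24} lowered this number to fewer than $t_q$ by a reduction to rectangle stabbing, and to fewer than $t_s$ by a reduction to orthogonal range searching. They also proved lower bounds, which we do not revisit.

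Their reductions enumerate the sequences of cells that a path in the free space diagram of Alt and Godau~\cite{AG95} can follow. A lemma of~\cite{AD18} turns each sequence into a list of predicates, which are then analysed kind by kind. One monotonicity predicate is resolved by a case distinction. The other is expressed through forward and backward numbers, defined by Fr\'echet distances between subcurves and auxiliary segments. The resulting conditions depend on edge directions, so the curves are first normalised to one of two alternating shapes.

\subparagraph*{Previous work: Structure in one dimension}
A later characterisation of the one-dimensional Fr\'echet distance uses signatures and coupled visiting orders~\cite{BD24b}. It leads to fast algorithms, but takes considerably more work to prove. Blank et al.~\cite{BCDKNR25} note that, for time series under translation or scaling, the decision can change only at events defined by two vertices. The critical values of Alt and Godau~\cite{AG95}, specialised to the line, also involve only two vertices each. Thus it is known that pairwise comparisons govern the decision. Our contribution is a direct argument for this, in exactly the form that range reporting requires.

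\subparagraph*{Our results}
We give a new proof of both upper bounds in~\cite[Section~7]{BD24}, for every $\rho\ge0$ and without general position assumptions. \Cref{s:problem} states the problem, and \cref{s:techniques} states the data structures to which it is reduced. \Cref{s:matchings} proves the standard fact that two traversals need only be inspected when one of them is at a vertex. The new step is in \cref{s:maps}. If $\dF(q,s)\le\rho$, then two monotone maps carry a matching of $q$ and $s$ to every query that lies in a certain rectangle around $q$ and has the same order of the numbers $q_i\pm\rho$. \Cref{s:structure} stores these rectangles.

Two features of the construction come from earlier work. Checking the non-orthogonal conditions on one curve alone, outside the search structure, is the idea of Blank and Driemel~\cite{BD24}. Our rectangles are products of cells in the arrangement of $\rho$-balls around the vertices of a curve, a device that Afshani and Driemel~\cite{AD18} use for the discrete Fr\'echet distance.

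\section{Problem Definition}\label{s:problem}
A \emph{time series} $q=\langle q_1,\dots,q_t\rangle$ of \emph{complexity} $t$ is the function $q\colon[1,t]\to\RR$ that satisfies $q(i)=q_i$ and is affine between consecutive integers. The numbers $q_i$ are its \emph{vertices}, and we identify $q$ with the point $(q_1,\dots,q_t)\in\RR^t$. The \emph{(continuous) Fr\'echet distance} of $q$ and $s$ is
\[
 \dF(q,s)=\inf_{h_q,h_s}\ \max_{z\in[0,1]}|q(h_q(z))-s(h_s(z))|,
\]
where $h_q$ and $h_s$ range over the continuous non-decreasing maps from $[0,1]$ onto the domains of $q$ and $s$, respectively.

\begin{problem}[Fr\'echet queries]
Let $\rho\ge0$ and $t_q$ be given. Preprocess a set $S$ of $n$ time series of complexity at most $t_s$ so that, for any time series $q$ of complexity $t_q$, the set $\{s\in S\mid \dF(q,s)\le\rho\}$ can be reported.
\end{problem}

Repeating the last vertex does not affect distances. We therefore assume that every stored time series has exactly $t_s\ge2$ vertices. We work in the real RAM.

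\begin{example}\label{e:obstacle}
The following instance of~\cite[Example~2]{BD24} shows the obstacle. Let $\rho=1$, $s=\langle0,10\rangle$ and $q=\langle0,a,b,10\rangle$ with $a,b\in[1,9]$. Then $\dF(q,s)\le1$ if and only if $a-1\le b+1$. Hence the queries that report $s$ do not form a finite union of axis-aligned rectangles. However, the offending inequality is decided by the order of the numbers $q_i\pm\rho$, which does not depend on $s$.
\end{example}

\section{Data Structure Techniques}\label{s:techniques}
A \emph{rectangle} in $\RR^d$ is a product of $d$ closed intervals, some of which may be single points. We use the same two black boxes as~\cite{BD24}. In both, $d$ is constant and $k$ is the output size.

\subparagraph*{Rectangle Stabbing.}
Here one stores at most $n$ rectangles in $\RR^d$ and lists those containing a query point. We write $S_R(n,d)$ for the size and $Q_R(n,d)+\Oh(k)$ for the query time of a data structure for this task. For $d\ge2$, Chazelle~\cite{Cha86} achieves $S_R(n,d)=\Oh(n\log^{d-2}n)$ and $Q_R(n,d)=\Oh(\log^{d-1}n)$.

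\subparagraph*{Orthogonal Range Searching.}
Here one stores at most $n$ points in $\RR^d$ and lists those in a query rectangle. We write $S_O(n,d)$ for the size and $Q_O(n,d)+\Oh(k)$ for the query time. For $d\ge3$, Afshani, Arge and Larsen~\cite{AAL10} achieve $S_O(n,d)=\Oh(n(\log n/\log\log n)^{d-1})$ and $Q_O(n,d)=\Oh(\log n(\log n/\log\log n)^{d-3})$.

\section{Matchings for Certifying the Fr\'echet Distance}\label{s:matchings}
A sequence $x_1,\dots,x_m$ of reals is a \emph{subdivision} of $\langle q_1,\dots,q_t\rangle$ if there are indices $1=r_1<\dots<r_t=m$ such that $x_{r_i}=q_i$ for all $i$ and each block $x_{r_i},\dots,x_{r_{i+1}}$ is non-decreasing or non-increasing. In other words, extra points are inserted along the edges, in order. A \emph{$\rho$-matching} of $q$ and $s$ is a sequence of pairs $(x_1,y_1),\dots,(x_m,y_m)$ such that the $x_r$ form a subdivision of $q$, the $y_r$ form a subdivision of $s$, and $|x_r-y_r|\le\rho$ for all $r$.

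The next lemma is standard and implicit in~\cite{AG95}. We include its proof for completeness.

\begin{lemma}\label{l:matching}
Let $q$ and $s$ be time series of complexities $t_q,t_s\ge2$.
\begin{enumerate}
 \item[(i)] If $q$ and $s$ have a $\rho$-matching, then $\dF(q,s)\le\rho$.
 \item[(ii)] If $\dF(q,s)\le\rho$, then they have a $\rho$-matching in which, for every $r$, $x_r$ is a vertex of $q$ or $y_r$ is a vertex of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Move linearly from each pair to the next. This traverses both curves, and the difference of the two positions stays in $[-\rho,\rho]$ by convexity.

(ii) Let $\varepsilon>0$, and take $h_q,h_s$ that keep the distance at most $\rho+\varepsilon$. For each $i\in\{1,\dots,t_q\}$ choose a time $z$ with $h_q(z)=i$, using $z=0$ for the first vertex and $z=1$ for the last. Do the same for $s$. The pairs of positions at the chosen times, in chronological order, form a $(\rho+\varepsilon)$-matching with $m\le t_q+t_s$ pairs, each containing a vertex. There are finitely many possibilities for $m$ and for the indices at which the vertices occur, and all positions are bounded. So along some sequence $\varepsilon\to0$, these indices and $m$ are fixed and all pairs converge. The limit is the required matching.
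\end{proof}

\section{Moving a Matching by Monotone Maps}\label{s:maps}
A non-decreasing map sends monotone sequences to monotone sequences. This gives the property of the line on which our proof rests.

\begin{observation}\label{o:monotone}
If $\varphi\colon\RR\to\RR$ is non-decreasing and $x_1,\dots,x_m$ is a subdivision of $\langle q_1,\dots,q_t\rangle$, then $\varphi(x_1),\dots,\varphi(x_m)$ is a subdivision of $\langle\varphi(q_1),\dots,\varphi(q_t)\rangle$.
\end{observation}

\begin{definition}[marks and types]
The \emph{marks} of $q=\langle q_1,\dots,q_t\rangle$ are the entries of the list $q_1-\rho,\,q_1+\rho,\dots,q_t-\rho,\,q_t+\rho$. The \emph{type} of $q$ records, for every two positions in this list, which of $<$, $=$, $>$ holds between their entries.
\end{definition}

Suppose that $\dF(q,s)\le\rho$. Then every $q_i$ lies between the smallest and the largest mark of $s$. Let $\ell_i$ be the largest mark of $s$ with $\ell_i\le q_i$, let $u_i$ be the smallest with $u_i\ge q_i$, and set
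\[
 R_s(q)=[\ell_1,u_1]\times\dots\times[\ell_{t_q},u_{t_q}].
\]

\begin{lemma}\label{l:key}
If $\dF(q,s)\le\rho$, then $\dF(q',s)\le\rho$ for every $q'\in R_s(q)$ of the same type as $q$.
\end{lemma}

\begin{proof}
We claim that there are non-decreasing maps $\varphi,\psi\colon\RR\to\RR$ such that, for all $i$ and $j$,
\begin{align*}
 \varphi(q_i)&=q'_i, & \varphi(s_j\pm\rho)&=s_j\pm\rho,\\
 \psi(q_i\pm\rho)&=q'_i\pm\rho, & \psi(s_j)&=s_j.
\end{align*}
Finitely many prescribed values extend to a non-decreasing map, by interpolation, provided that any two prescriptions $a\mapsto a'$ and $b\mapsto b'$ with $a\le b$ satisfy $a'\le b'$. For two prescriptions from the right column this is trivial. For two from the left column it holds because $q$ and $q'$ have the same type (which also fixes the order of the vertices). For one from each column, we are comparing a vertex $q_i$ with a mark $g$ of $s$, since $(q_i\pm\rho)-s_j=q_i-(s_j\mp\rho)$. If $q_i\le g$, then $q'_i\le u_i\le g$, and if $q_i\ge g$, then $q'_i\ge\ell_i\ge g$. This proves the claim.

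Take a matching as in \cref{l:matching}(ii) and replace each pair $(x,y)$ by $(\varphi(x),\psi(y))$. By Observation~\ref{o:monotone}, the two new sequences are subdivisions of $q'$ and $s$. Each original pair has $x=q_i$ for some $i$ or $y=s_j$ for some $j$.
\begin{itemize}
 \item If $x=q_i$, then $y\in[q_i-\rho,q_i+\rho]$. Hence $\varphi(x)=q'_i$ and $\psi(y)\in[q'_i-\rho,q'_i+\rho]$.
 \item If $y=s_j$, then $x\in[s_j-\rho,s_j+\rho]$. Hence $\psi(y)=s_j$ and $\varphi(x)\in[s_j-\rho,s_j+\rho]$.
\end{itemize}
So the new pairs form a $\rho$-matching of $q'$ and $s$, and \cref{l:matching}(i) applies.
\end{proof}

\begin{example}
In the setting of Example~\ref{e:obstacle}, let $q=\langle0,5,4,10\rangle$ and $q'=\langle0,7,5.5,10\rangle$. They have the same type, and $q'$ lies in $R_s(q)=[-1,1]\times[1,9]^2\times[9,11]$. The matching $(0,0),(5,4),(4,5),(10,10)$ becomes $(0,0),(7,6),(5.5,6.5),(10,10)$. The two maps differ here: $\varphi(5)=7$, whereas $\psi(5)=6.5$.
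\end{example}

\section{Data Structure}\label{s:structure}
For a time series $s$ and a type $\tau$ of time series of complexity $t_q$, define
\[
 \Fam(s,\tau)=\{R_s(q)\mid q\text{ has type }\tau\text{ and }\dF(q,s)\le\rho\}.
\]
For every $q$ of type $\tau$, we then have
\begin{equation}\label{eq:main}
 \dF(q,s)\le\rho\quad\Longleftrightarrow\quad q\text{ lies in a rectangle of }\Fam(s,\tau).
\end{equation}
Indeed, ``$\Rightarrow$'' holds because $q\in R_s(q)$, and ``$\Leftarrow$'' is \cref{l:key}.

Each side of a rectangle $R_s(q)$ is a single mark of $s$ or the interval between two consecutive distinct marks. This leaves at most $c=(4t_s)^{t_q}$ candidate rectangles, so $|\Fam(s,\tau)|\le c$. A type is specified by the ranks of $2t_q$ marks, so there are at most $(2t_q)^{2t_q}$ types. Both numbers are constants.\footnote{As in~\cite{BD24}, our bounds suppress factors that depend only on $t_q$ and $t_s$. Ours are larger: we build up to $(2t_q)^{2t_q}c$ stabbing structures, whereas~\cite{BD24} builds $\Oh\bigl(\binom{t_q+t_s-4}{t_q-2}\bigr)$.}

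The family $\Fam(s,\tau)$ can be computed in constant time. A candidate $R$ equals $R_s(q)$ exactly when $q$ lies in its relative interior. The points of type $\tau$ in this relative interior are the solutions of a constant-size system of linear equations and strict inequalities. Find one solution $q$, say by Fourier--Motzkin elimination, and discard $R$ if there is none. Keep $R$ if $\dF(q,s)\le\rho$, which can be decided in $\Oh(t_qt_s)$ time~\cite{AG95}. By \cref{l:key}, the outcome does not depend on the chosen solution.

\subparagraph*{The Data Structure.}
Number the rectangles of each family $\Fam(s,\tau)$ arbitrarily. For each type $\tau$ and each $a\in\{1,\dots,c\}$, build a rectangle stabbing structure $D(\tau,a)$. For every $s\in S$, it holds the $a$-th rectangle of $\Fam(s,\tau)$, if there is one, labelled with $s$.

\subparagraph*{The Query Algorithm.}
Sort the marks of $q$ to find its type $\tau$, and query $D(\tau,1),\dots,D(\tau,c)$ with the point $q$. When a rectangle $R$ with label $s$ is returned, output $s$ if $R=R_s(q)$.

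\begin{theorem}[Blank and Driemel~\cite{BD24}]\label{t:main}
For constant $t_q\ge2$ and $t_s$, the Fr\'echet queries problem has a data structure of size $\Oh(S_R(n,t_q))$ and query time $\Oh(Q_R(n,t_q)+k)$, where $k$ is the number of time series in the answer. In particular, size $\Oh(n\log^{t_q-2}n)$ and query time $\Oh(\log^{t_q-1}n+k)$ can be achieved.
\end{theorem}

\begin{proof}
By~\eqref{eq:main}, the label of every returned rectangle belongs to the answer. Conversely, if $s$ belongs to the answer, then $R_s(q)$ is a member of $\Fam(s,\tau)$ that contains $q$, so $s$ is output exactly once. There are constantly many stabbing structures, each holding at most one rectangle per time series. Hence each of them stores at most $n$ rectangles and returns at most $k$, which gives the size and the query time. The explicit bounds follow with Chazelle's structure from \cref{s:techniques}.
\end{proof}

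Nothing in the proof of~\eqref{eq:main} depends on which of the two curves is stored. Exchanging their roles gives the dual result.

\begin{corollary}[Blank and Driemel~\cite{BD24}]\label{c:dual}
For constant $t_q$ and $t_s>2$, the Fr\'echet queries problem has a data structure of size $\Oh(S_O(n,t_s))$ and query time $\Oh(Q_O(n,t_s)+k)$. In particular, size $\Oh(n(\log n/\log\log n)^{t_s-1})$ and query time $\Oh(\log n(\log n/\log\log n)^{t_s-3}+k)$ can be achieved.
\end{corollary}

\begin{proof}
Partition $S$ by type, and store each class as a set of points in $\RR^{t_s}$ in an orthogonal range searching structure. Let $q$ be a query, with its vertex repeated if $t_q=1$. For each stored type $\sigma$, compute in constant time the family $\Fam(q,\sigma)$ of rectangles in $\RR^{t_s}$. Query the class of $\sigma$ with every $R\in\Fam(q,\sigma)$, and output a returned point $s$ if $R=R_q(s)$. By~\eqref{eq:main} with $q$ and $s$ exchanged, each of these constantly many range queries returns only members of the answer, and every member is output exactly once. The explicit bounds follow with the structure of Afshani, Arge and Larsen from \cref{s:techniques}.
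\end{proof}

The structure of Corollary~\ref{c:dual} is built without knowledge of $t_q$. Moreover, the relative interiors of the rectangles in $\Fam(q,\sigma)$ are pairwise disjoint and together contain exactly those stored time series of type $\sigma$ that belong to the answer. The size of the answer is therefore a sum of constantly many orthogonal range counts in $\RR^{t_s}$, over products of points and open intervals. So the same reduction also solves exact range counting.

\end{document}
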